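# Missing Ground State Steps in Mn₁₂-Acetate for an Arbitrary Distribution of Tunnel Splittings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the magnetization steps of Mn₁₂-acetate in a swept field without assuming a form or a width for the distribution of tunnel splittings. To lowest order in the transverse terms, the splitting of the $n$th excited resonance of step $N$ is a fixed multiple of the ground state splitting of step $N+2n$, molecule by molecule. This holds in the rhombic model of the material, and with an explicit error bound for general transverse terms. The staircase at finite temperature is then an explicit average of ground state staircases, even when phonons limit the escape. This fixes the boundary of ground state tunneling in the $H$–$T$ plane at every sweep rate. For one-parameter disorder, we also prove that the threshold rule for missing steps is correct to within the change in two plateaus on halving the sweep rate, and that this bound is sharp.

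---

The molecular magnet Mn₁₂-acetate has spin $S=10$ and a large easy-axis anisotropy. Its magnetization relaxes in steps when a longitudinal field brings levels on the two sides of the barrier into resonance [1]. Proposals to use such molecules for quantum information [2] make it important to know when the relaxation proceeds from the ground state.

With $k_B=1$, each molecule is described by

$$
\mathcal H=-DS_z^2-AS_z^4-g_z\mu_BHS_z+\sum_{k\ge1}\left(V_kS_+^k+V_k^*S_-^k\right),\tag{1}
$$

where $D=0.548$ K, $A=1.173\times10^{-3}$ K and $g_z=1.94$ [3,4]. The coefficients $V_1$, $V_2$ and $V_4$ represent a transverse field, rhombic anisotropy and tetragonal anisotropy. Their phases give the directions of the local axes. We allow them any joint distribution over the crystal, and write $\langle\cdots\rangle$ for the average over molecules. At resonance $(N,n)$, with step number $N\ge1$, the metastable level $m'=-S+n$ meets the level $m=S-N-n$. This occurs at

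$$
g_z\mu_BH_{N,n}=N\left[D+A(m^2+m'^2)\right],\tag{2}
$$

and tunneling changes $S_z$ by $\ell=2S-N-2n$.

Cooling transfers the tunneling from excited levels to the ground state, $n=0$ [5]. Mertes *et al.* [3] mapped this crossover at one sweep rate. They found that ground state steps vanish near 1 K although much magnetization remains to relax, and proposed that excited resonances remove the fast molecules first. Garanin and Chudnovsky [6] obtained a criterion for this effect by treating each Landau–Zener probability as a step function of one disorder variable. Later experiments confirmed that the splittings are distributed [4,7], linked the distribution to solvent disorder [8,9], and resolved the excited resonances in a cleaner compound [10].

These analyses describe the distribution by a chosen model or by the limit of infinite logarithmic width. That limit is not well satisfied. The fit of Ref. [4] implies a standard deviation of about 1.7 for the logarithm of the Landau–Zener exponent at $N=8$. The function being replaced by a step has a width $\pi/\sqrt6\approx1.3$ on the same scale.

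In this paper we eliminate the distribution from the problem. We express every plateau of a "warm" run, at finite temperature, through plateaus of "cold" runs, in which only the ground state tunnels. We use this relation to locate the boundary in the $H$–$T$ plane. We then bound the height of a missing step from both sides, which extends the criterion of Ref. [6] to distributions of any width.

We use the standard kinetics [11,12]. The molecules are independent and share the same $D$, $A$ and phonon rates. Resonances are crossed one at a time, slowly compared with relaxation within a well. Return from the bottom of the stable well and relaxation between resonances are neglected. A pair of levels with splitting $\Delta$, detuning $\hbar\omega$ and dephasing rate $\gamma$ exchanges population at the rate

$$
w=\frac{\Delta^2}{2\hbar^2}\,\frac{\gamma}{\gamma^2+\omega^2}.
$$

Let $P$ be the metastable population and $J=-\dot P=w(\rho_{m'}-\rho_m)$ the flux. The rate equations within the wells are linear, so in the quasistationary state $\rho_{m'}=pP-\tau_1J$ and $\rho_m=\tau_2J$. The times $\tau_{1,2}\ge0$ depend only on the phonon rates. The thermal population is $p=e^{-U_{N,n}/T}$, where $U_{N,n}$ is the height of $m'$ above the metastable ground state at resonance. We have set the partition function to 1, an error below $10^{-3}$ for $N\le9$ and $T\le1.05$ K.

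It follows that $J=pPw/(1+w\tau)$, with $\tau=\tau_1+\tau_2$. Integrating through the resonance at sweep rate $v=\dot H$ gives the survival factor

$$
\exp\left[-\frac{p}{v}\,\frac{\Omega_{N,n}}{\sqrt{1+b\,\Omega_{N,n}}}\right],\qquad
\Omega_{N,n}=\frac{\pi\Delta_{N,n}^2}{2\hbar\,\ell g_z\mu_B},\tag{3}
$$

where $b=\ell g_z\mu_B\tau/\pi\hbar\gamma$ describes the phonon bottleneck. For the ground state we use the Landau–Zener factor $e^{-\Omega_N/v}$, with $\Omega_N\equiv\Omega_{N,0}$. The bottleneck is irrelevant there because $bv\ll1$ for a slow crossing. The same factor also holds for fast cold sweeps, whatever the decay rate of the final level [13].

Our starting point is that the resonances $(N,n)$ and $(M,0)$, with $M=N+2n$, have the same $\ell$. *To lowest order in the transverse terms,*

$$
\Omega_{N,n}=K_{N,n}\,\Omega_{N+2n},\qquad
K_{N,n}=\kappa^2\,\frac{\binom{2S-N-n}{n}\binom{N+2n}{n}}{\binom{2S}{n}},\tag{4}
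$$

*where $\kappa$, defined in Eq. (7), is the same for all molecules in either of two cases:*

*(i) $A=0$ and the $V_k$ are arbitrary. Then $\kappa=1$.*

*(ii) $A\ge0$ is arbitrary, and one monomial in the $V_k$ drives the tunneling at the given $\ell$.*

To derive this, label the levels by $u=S_z+N/2$, so that the resonant pair lies at $u=\mp\ell/2$. At the field (2), the unperturbed energy relative to the pair is a quartic polynomial with roots $u=\pm\ell/2$. It factors as

$$
\left(\frac{\ell^2}{4}-u^2\right)d_N(u),\qquad
d_N(u)=D+A\left[(u-N)^2+\frac{N^2}{2}+\frac{\ell^2}{4}\right]>0.\tag{5}
$$

No other level is therefore degenerate with the pair. The splitting is twice the modulus of a sum over chains of virtual transitions from $m'$ to $m$ [11,12,14].

Count $V_k$ as being of order $\lambda^k$. A chain whose downward jumps have total length $j$ is of order $\lambda^{\ell+2j}$, and the level shifts are of order $\lambda^2$. The leading order thus comes from chains that only go up. Along any such chain $\Pi$, the spin matrix elements multiply to $\langle m|S_+^\ell|m'\rangle$. Hence

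$$
\Delta_{N,n}=2\,\langle m|S_+^\ell|m'\rangle\,\Big|\sum_\Pi F_\Pi(N)\Big|+O(\lambda^{\ell+2}),\qquad
F_\Pi(N)=\prod_{\rm jumps}V_k\;\prod_{u\in\Pi}\frac{-1}{(\ell^2/4-u^2)\,d_N(u)},\tag{6}
$$

where the last product runs over the intermediate levels. The matrix element is given by

$$
\langle m|S_+^\ell|m'\rangle^2=\frac{(2S-N-n)!\,(2S-n)!}{(N+n)!\;n!}.
$$

Dividing this by its value at $(M,0)$ gives the binomial factor in Eq. (4). In the variable $u$, the two resonances have the same set of chains, so the remaining factor is the square of

$$
\kappa=\frac{\left|\sum_\Pi\kappa_\Pi F_\Pi(M)\right|}{\left|\sum_\Pi F_\Pi(M)\right|},\qquad
\kappa_\Pi=\prod_{u\in\Pi}\frac{d_M(u)}{d_N(u)}.\tag{7}
$$

In case (i), every $\kappa_\Pi$ equals 1. In case (ii), the common monomial cancels between numerator and denominator. This proves Eq. (4).

For a single transverse term with $A=0$, the relation can be read off from the splitting formulas of Refs. [6,11]. To our knowledge it has not been used to eliminate the disorder. Case (ii) includes the model of Refs. [4,6,7], in which even steps are driven by $V_2^{\ell/2}$ and odd steps by $V_1V_2^{(\ell-1)/2}$, now with any joint distribution of $V_1$ and $V_2$. If $V_1$ comes from a tilt of the easy axis, it is proportional to $H$. Then $K_{N,n}$ for odd $N$ acquires the known factor $(H_{N,n}/H_{M,0})^2$.

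When $A\neq0$ and several monomials compete, $\kappa$ varies among molecules. Let $\kappa_\pm$ be the extreme values of $\kappa_\Pi$ over contributing chains, and let $\bar\kappa$ be their midpoint. The triangle inequality applied to Eq. (7) gives

$$
|\kappa-\bar\kappa|\le\frac{\chi}{2}(\kappa_+-\kappa_-),\qquad
\chi=\frac{\sum_\Pi|F_\Pi(M)|}{\left|\sum_\Pi F_\Pi(M)\right|}.\tag{8}
$$

Here $\chi=1$ when the chains add in phase. Suppose that $\chi\le\chi_0$ at all resonances crossed, except for a fraction $f$ of the molecules. The factor (3) decreases with $\Omega_{N,n}$. Each plateau therefore lies, to within $f$, between the two predictions made with the extreme nonnegative values of $\kappa$ allowed by Eq. (8). In what follows we take $K_{N,n}$ to be common to all molecules.

Consider now a cold run in which step $M$ is crossed at its own rate $1/t_M$. We call $t_M$ the exposure; zero exposure means that the step is not reached or is crossed infinitely fast. The fraction of molecules left in the metastable well is

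$$
\mathcal L(\mathbf t)=\Big\langle\exp\Big(-\sum_Mt_M\Omega_M\Big)\Big\rangle.\tag{9}
$$

This function is measurable, and it is all that we need to know about the disorder.

To each resonance crossed in a warm run we assign $\theta=pK/v$ and $\beta=bK$. A ground state resonance has $\theta=1/v$ and $\beta=0$. Let $\theta_M$ be the sum of $\theta$ over the crossed resonances with $N+2n=M$. *For every distribution of the transverse terms, the fraction remaining in the warm run is*

$$
R_T=\mathbb E\,\mathcal L(\boldsymbol\xi)\;\ge\;\mathcal L(\boldsymbol\theta).\tag{10}
$$

*Here $\mathbb E$ averages over random exposures $\xi_M\ge0$ with means $\theta_M$, whose law does not depend on the disorder. Without a bottleneck, $\boldsymbol\xi=\boldsymbol\theta$ and equality holds.*

To construct the exposures for $\beta>0$, set $q(y)=e^{-y/\beta}/\sqrt{\pi\beta y}$. Its Laplace transform is $(1+\beta\Omega)^{-1/2}$, and integration by parts gives

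$$
\frac{\Omega}{\sqrt{1+\beta\Omega}}=\int_0^\infty\left(1-e^{-y\Omega}\right)\left[-q'(y)\right]dy.\tag{11}
$$

Since $-q'>0$, we may let $\xi$ be the sum of the points of a Poisson process of intensity $-\theta q'(y)\,dy$. This is the usual construction for a Bernstein function [15]. The mean of $\xi$ is $\theta\int q\,dy=\theta$, and

$$
\mathbb E\,e^{-\xi\Omega}=\exp\left[-\frac{\theta\,\Omega}{\sqrt{1+\beta\Omega}}\right].
$$

By Eq. (4), the right side at $\Omega=\Omega_M$ is exactly the factor (3). For $\beta=0$ take $\xi=\theta$. Choose these variables independently for different resonances, and add those with the same $M$ to form $\xi_M$. Multiplying the survival factors and averaging over molecules gives the equality in Eq. (10). The inequality follows from $\sqrt{1+\beta\Omega}\ge1$.

Let $\boldsymbol\xi$ and $\boldsymbol\theta$ now refer to all resonances that precede $(N,0)$, and let $\mathbf e_N$ be the unit vector for step $N$. Repeating the argument with the extra nonnegative factor $1-e^{-\Omega_N/v}$ gives the height of the ground state step:

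$$
G_N=\mathbb E\left[\mathcal L(\boldsymbol\xi)-\mathcal L(\boldsymbol\xi+\mathbf e_N/v)\right]\;\ge\;\mathcal L(\boldsymbol\theta)-\mathcal L(\boldsymbol\theta+\mathbf e_N/v).\tag{12}
$$

The right side is the step height in a single cold run. It involves no phonon rate and no fitted distribution, so a smaller measured $G_N$ would refute the model.

These relations determine the boundary in the $H$–$T$ plane. Let $W$ be the warm plateau just before resonance $(N,0)$, and $C$ the cold plateau just after it, both at rate $v$. Define $T_N$ as the lowest temperature at which $W\le C$. We show below that this is the natural condition for a missing step. By Eq. (10), it reads

$$
\mathbb E\,\mathcal L(\boldsymbol\xi)\le\mathcal L(\mathbf t^0+\mathbf e_N/v),\qquad
\mathbf t^0=(\mathbf e_1+\dots+\mathbf e_{N-1})/v .
$$

The points $(H_{N,0},T_N)$ trace out the boundary at any chosen $v$.

Without a bottleneck there is a simpler bound. Define a matching rate $v_M^*$ by $\mathcal L(\mathbf t^0+\mathbf e_M/v_M^*)=C$, and set $v_M^*=0$ if no such rate exists. Then $W\le C$ whenever

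$$
Y\equiv\sum_j y_j\ge1,\qquad y_j=e^{-U_j/T}K_j\,v^*_{M_j}/v,\tag{13}
$$

where $j$ runs over the excited resonances preceding $(N,0)$. Indeed, $\boldsymbol\theta$ is componentwise at least

$$
\sum_{j:\,y_j>0}\frac{y_j}{Y}\left(\mathbf t^0+\mathbf e_{M_j}/v^*_{M_j}\right),
$$

and $\mathcal L$ is decreasing and convex. Keeping one term of Eq. (13) gives

$$
T_N\le\frac{U_{N,n}}{\ln\left(K_{N,n}\,v^*_{N+2n}/v\right)},\tag{14}
$$

provided that the logarithm is positive. Equality holds when this is the only active excited resonance.

As an example, take $N=8$ and $n=1$ with rhombic anisotropy alone. There is one chain, through $u=-3,-1,1,3$. The four ratios $d_{10}/d_8$ are 1.102, 1.096, 1.087 and 1.076, so that

$$
\kappa=1.414,\qquad K_{8,1}=5.5\,\kappa^2=11.0,\qquad U_{8,1}=9.29\ {\rm K}.
$$

At 1.05 K and the rate $1.88$ mT/s of Ref. [3], and with no bottleneck, this resonance removes the same molecules as step 10 crossed cold at 1.2 T/s. Adding $V_4$ gives $1.18\le\kappa_\Pi\le1.41$. For chains in phase, this changes the bound (14) by about 4% at most.

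A rough comparison with experiment is possible. In kelvin, Eq. (6) gives $\Delta_{8,0}=1.28\times10^5|V_2|^6$ and $\Delta_{10,0}=6.43\times10^4|V_2|^5$. Molecules with $\Omega_8=v$ then have $|V_2|=0.012$ K and $\Omega_{10}/\Omega_8=2.1\times10^3$. Using this ratio as an estimate of $v_{10}^*/v$ makes the right side of Eq. (14) equal to 0.92 K. In Ref. [3], step 8 has lost its ground state peak by 0.88 K.

We now ask how completely a step disappears. For one molecule, let $X=\Omega_N/v$. Let $B$ and $\Theta$ be the sums of the preceding ground state and excited state exponents, respectively, and put

$$
a=e^{-B-\Theta},\qquad c=e^{-B-X},\qquad G_N=\left\langle a\,(1-e^{-X})\right\rangle.
$$

Breadth alone cannot explain a missing step. If $\Theta$ is statistically independent of $(B,X)$, then $G_N/W$ does not depend on temperature, however broad the distributions are. The molecules that tunnel quickly from excited states must also tend to tunnel quickly from the ground state. Similar selection effects are familiar in demography [16].

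We call a crystal *ordered* if its molecules can be ranked so that every splitting is nondecreasing along the ranking. The one-parameter models of Refs. [4,6,7] are ordered. All exponents are proportional to $1/v$, so

$$
W(t)=\langle a^t\rangle,\qquad C(s)=\langle c^s\rangle
$$

are the plateaus $W$ and $C$ measured at rates $v/t$ and $v/s$. *In any ordered crystal,*

$$
0\;\le\;G_N-\max(W-C,\,0)\;\le\;\left[W(1)-W(2)\right]+\left[C(1)-C(2)\right].\tag{15}
$$

*Moreover, if $W(t)\le C(s)$ for some $s,t>0$, then*

$$
G_N\le\left[W(1)-W(1+t)\right]+\left[C(s)-C(s+1)\right]\le\frac{t+1/s}{e}.\tag{16}
$$

*The lower bound in Eq. (15) holds without ordering.* These statements use neither Eq. (4) nor perturbation theory.

For the lower bound, note that

$$
G_N-(W-C)=\left\langle c\,(1-e^{-\Theta})\right\rangle\equiv G_N',
$$

and that both $G_N$ and $G_N'$ are nonnegative.

For the upper bounds, let $x\in[0,1]$ be the uniformly distributed rank. Then $a(x)$ and $c(x)$ are nonincreasing. We use the bathtub principle [17]: if $\psi$ is nonincreasing, $0\le\phi\le1$ and $\int_0^1\phi\,dx=r$, then $\int_0^1\psi\phi\,dx\le\int_0^r\psi\,dx$. It follows by integrating $[\psi(x)-\psi(r)][\mathbf 1_{x<r}-\phi(x)]\ge0$. Applying it to $(\psi,\phi)=(a,a^t)$ and to $(c,c^s)$ gives

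$$
\int_{W(t)}^1a\,dx\le W(1)-W(1+t),\qquad
\int_0^{C(s)}(1-c)\,dx\le C(s)-C(s+1).
$$

If $W(t)\le C(s)$, the two ranges of integration cover $[0,1]$. Since $c\le e^{-X}$, we have

$$
G_N\le\int_0^1a(1-c)\,dx\le\int_{W(t)}^1a\,dx+\int_0^{C(s)}(1-c)\,dx .
$$

This proves the first inequality in Eq. (16). The second follows from $a(1-a^t)\le t/e$ and $c^s(1-c)\le1/(es)$.

Setting $s=t=1$ proves Eq. (15) when $W\le C$. When $W>C$, the quantity to be bounded is $G_N'\le\langle c(1-a)\rangle$. The same argument applies with $a$ and $c$ exchanged, which completes the proof.

The upper bound in Eq. (15) is sharp among ordered ensembles. Take $B=0$, and three species with

$$
(a,c)=(1,\,1-\epsilon),\quad(\epsilon,\,1-\epsilon),\quad(\epsilon,\,0),
$$

where $c=0$ is understood as a limit. Give them weights $(1-\eta)/2$, $\eta$ and $(1-\eta)/2$, with $\eta=\epsilon/(1-\epsilon)$. Then $W=C$, each bracket in Eq. (15) equals $\epsilon/2$, and $G_N=\epsilon+O(\epsilon^2)$. Neither coefficient on the right can therefore be reduced.

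In the limit of infinite width, $a$ and $c$ take only the values 0 and 1. Both brackets vanish, and $G_N=\max(W-C,0)$. This is the threshold rule of Garanin and Chudnovsky [6]: a step is absent precisely when earlier resonances have already removed the molecules that it would remove. Equation (15) gives the error of this rule at finite width, in terms of runs at two sweep rates. Equation (16) bounds the remaining step beyond the boundary. Where the brackets are not small, the equality in Eq. (12) gives the height directly.

The results above are theoretical and have not been fitted to data. They neglect changes in the dipolar fields during a step, and Eq. (4) requires the lowest-order chains to dominate. The equivalent cold sweeps are also fast, especially for $n\ge2$, so the most accessible test is a slow warm crossing of a first excited resonance. Such resonances are resolved in Mn₁₂-*t*BuAc [10]. There one could check whether resonance $(N,1)$ removes the molecules selected by ground state step $N+2$, without adopting any distribution of tunnel splittings.

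---

[1] J. R. Friedman, M. P. Sarachik, J. Tejada, and R. Ziolo, Phys. Rev. Lett. **76**, 3830 (1996); L. Thomas *et al.*, Nature **383**, 145 (1996).

[2] M. N. Leuenberger and D. Loss, Nature **410**, 789 (2001).

[3] K. M. Mertes *et al.*, "On Ground State Tunneling in Mn₁₂-Acetate," arXiv:cond-mat/0108185.

[4] K. M. Mertes *et al.*, "More Evidence for a Distribution of Tunnel Splittings in Mn₁₂-acetate," arXiv:cond-mat/0209110.

[5] A. D. Kent *et al.*, Europhys. Lett. **49**, 521 (2000); L. Bokacheva, A. D. Kent, and M. A. Walters, Phys. Rev. Lett. **85**, 4803 (2000); I. Chiorescu *et al.*, *ibid.* **85**, 4807 (2000).

[6] D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B **65**, 094423 (2002); E. M. Chudnovsky and D. A. Garanin, Phys. Rev. Lett. **87**, 187203 (2001).

[7] K. M. Mertes *et al.*, Phys. Rev. Lett. **87**, 227205 (2001).

[8] A. Cornia *et al.*, Phys. Rev. Lett. **89**, 257201 (2002).

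[9] E. del Barco *et al.*, J. Low Temp. Phys. **140**, 119 (2005).

[10] W. Wernsdorfer, M. Murugesu, and G. Christou, Phys. Rev. Lett. **96**, 057208 (2006).

[11] D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B **56**, 11102 (1997).

[12] M. N. Leuenberger and D. Loss, Phys. Rev. B **61**, 1286 (2000); **61**, 12200 (2000).

[13] V. M. Akulin and W. P. Schleich, Phys. Rev. A **46**, 4110 (1992).

[14] D. A. Garanin, J. Phys. A **24**, L61 (1991).

[15] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012).

[16] J. W. Vaupel and T. I. Missov, Demogr. Res. **31**, 659 (2014).

[17] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 1.14.
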